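\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cb}{\mathcal{B}}
\newcommand{\Cd}{\mathcal{D}}
\newcommand{\Ce}{\mathcal{E}}
\newcommand{\Cf}{\mathcal{F}}
\newcommand{\Cg}{\mathcal{G}}
\newcommand{\Ci}{\mathcal{I}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cp}{\mathcal{P}}
\newcommand{\Cs}{\mathcal{S}}
\newcommand{\Cw}{\mathcal{W}}
\newcommand{\Cx}{\mathcal{X}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Log Calabi--Yau fibrations and determinants]{A short proof of boundedness for polarized log Calabi--Yau fibrations}
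\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiao's theorem that klt good minimal models are bounded modulo crepant birational equivalence once the dimension, a DCC set of coefficients, the Iitaka volume, and the volume of a polarization on the general fiber are fixed. No moduli space is used. We normalize the polarization by the determinant of its direct image and apply one generation lemma twice on a fiber power, first to produce sections and then to bound their number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are complex.

A good minimal model of intermediate Kodaira dimension is fibered in log Calabi--Yau pairs. Theorems of Birkar bound the general fibers once they are polarized \cite{Bir23}, and bound the base once the Iitaka volume is also fixed \cite{Bir21}. Bounding the total space is a separate problem: even smooth isotrivial elliptic surfaces over a fixed curve can be unbounded \cite[Example 3.1]{Fil24}. Filipazzi \cite{Fil24} treated elliptic fibrations with a multisection of fixed degree, and Jiao \cite{Jiao22} treated the following class, in which the fibers have any dimension.

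\begin{defn}\label{def:G}
Fix a positive integer $d$, a DCC set $\Ci\subset[0,1]\cap\Q$, and $v,u\in\Q_{>0}$. A projective klt pair $(X,\Delta)$ of dimension $d$ belongs to $\Cg_{klt}(d,\Ci,v,u)$ if
\begin{itemize}
\item the coefficients of $\Delta$ lie in $\Ci$,
\item $K_X+\Delta\sim_\Q f^*H$, where $f\colon X\to Z$ is a fibration and $H$ is an ample $\Q$-divisor of volume $v$, and
\item some integral divisor $A$ on $X$ restricts to an ample divisor of volume $u$ on a general fiber of $f$.
\end{itemize}
\end{defn}

\begin{thm}[\cite{Jiao22}]\label{thm:main}
The set $\Cg_{klt}(d,\Ci,v,u)$ is bounded modulo crepant birational equivalence. The fibers of the bounding family can be taken to be klt pairs with semiample log canonical divisor.
\end{thm}

The earlier proofs that we know all bound a map from $Z$ to a moduli space of fibers. Jiao combines Birkar's moduli space with Ambro's period map \cite{Amb05} and the weak boundedness of Kov\'acs and Lieblich \cite{KL10}. Since the resulting map does not determine the fibration, he then compares volumes after a base change. Jiang, Jiao and Zhu \cite{JJZ25} add weak semistable reduction to this strategy and obtain boundedness in codimension one. Recently H.~Zhu \cite{Zhu26} gave another proof, which starts from the case of a curve as base \cite{HH25} and bounds maps to a Deligne--Mumford moduli stack. It yields actual boundedness when $A$ is $f$-ample. We do not reprove these two refinements.

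Our proof constructs a bounded linear system on $X$ directly. Let $L$ be a fixed multiple of $A$ that is birational on the general fiber, and let $\Cf=f_*\Co_X(L)$ have rank $N$. Away from codimension two on $Z$, the vector bundle
$$\Ce=\Cf^{\otimes N}\otimes(\det\Cf)^{-1}$$
is a direct image from the $N$-th fiber power of $X$. We use two evident properties of it.
\begin{itemize}
\item \emph{It has a nonzero section.} By a theorem of Popa and Schnell, a bounded twist of $\Ce$ is then generically generated. So a bounded twist of $NL-f^*\det\Cf$ defines a birational map.
\item \emph{Its determinant is trivial.} If a given multiple of that divisor had too many sections, one of them would vanish to high order along a general fiber. The same argument would then generate a bounded twist of $\Ce$ generically by sections vanishing to high order at a point. Their wedge product would have multiplicity larger than its degree.
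\end{itemize}
This is Theorem \ref{thm:key}. It replaces the moduli theory in the earlier proofs, and Theorem \ref{thm:main} follows from it by standard arguments.

Apart from \cite{BCHM10} and textbook material, we quote four results. Three of them come from the papers on which \cite{Jiao22} also relies for the same purposes: good minimal models in log smooth families (Theorem \ref{thm:HMX}), and Birkar's theorems on the fibers and on the base (Theorems \ref{thm:fiber} and \ref{thm:base}). The fourth is the theorem of Popa and Schnell (Theorem \ref{thm:PS}), a short consequence of Koll\'ar-type vanishing.

Fiber powers and the section $\det\Cf\to\Cf^{\otimes N}$ are Viehweg's tools for proving positivity of direct images; see \cite{Vie83}, \cite{EV90} and \cite[Chapter 6]{Vie95}. The first point above adapts his method. Our contribution is to combine it with the second point to get boundedness. Lemma \ref{lem:degree} is a variant of \cite[Lemma 3.2]{HMX13}, and the passage to minimal models in Section \ref{sec:proof} follows the outline of \cite[Section 7]{Jiao22}.

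\section{Preliminaries}

\subsection{Conventions}
Our terminology is that of \cite{KM98}. A \emph{fibration} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\Co_X=\Co_Z$ and positive relative dimension. Restriction to a general fiber $F$ is indicated by the subscript $F$. An open subset is \emph{big} if its complement has codimension at least two. A set of sections \emph{generically generates} a sheaf if it spans the stalk at the generic point.

To \emph{refine} a family over a base of finite type is to pull it back to finitely many smooth varieties whose images cover the base. By Noetherian induction, a property that can always be arranged over a dense open subset of the base, possibly after a finite cover, can be arranged everywhere by refining.

\subsection{Divisors}
A \emph{divisor} is an integral Weil divisor, and an ample divisor is $\Q$-Cartier by definition. We write $D\sim D'$ if $D-D'$ is principal, and $D\preceq D'$ if $D'-D$ is linearly equivalent to an effective divisor. The positive and negative parts of a $\Q$-divisor $D$ are $D^+$ and $D^-$, so $D=D^+-D^-$.

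If $D$ is a divisor on a normal projective variety $F$ of dimension $r$ and $|D|$ defines a birational map, then
\begin{equation}\label{eq:h0}
h^0(F,D)\le\vol(D)+r.
\end{equation}
Indeed, the image has degree at most $\vol(D)$, and the degree of a nondegenerate subvariety of projective space exceeds its codimension.

\subsection{Pairs}
A \emph{pair} has an effective boundary, while a \emph{sub-pair} may have negative coefficients. The discrepancy of a prime divisor $E$ over $X$ is $a(E,X,\Delta)$. Two sub-pairs are \emph{crepant birationally equivalent} if their log canonical divisors have the same pullback to a common resolution.

\begin{defn}
A set of projective pairs is \emph{bounded modulo crepant birational equivalence} if there are a projective morphism $\Cx\to T$, with $T$ of finite type, and a $\Q$-divisor $\Cb$ on $\Cx$ such that each member of the set is crepant birationally equivalent to a closed fiber $(\Cx_t,\Cb_t)$.
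\end{defn}

\subsection{Minimal models}
Let $(W,B)$ be a projective klt pair. Let $\phi\colon W\dashrightarrow X$ be a birational map to a normal projective variety whose inverse contracts no divisor. The pair $(X,\phi_*B)$ is a \emph{semiample model} of $(W,B)$ if $K_X+\phi_*B$ is semiample and $a(E,W,B)\le a(E,X,\phi_*B)$ for every divisor $E$ contracted by $\phi$. It is a \emph{good minimal model} if moreover $X$ is $\Q$-factorial and these inequalities are strict. The definitions over a base are analogous. By the negativity lemma, semiample models of $(W,B)$ are klt and any two are crepant birationally equivalent.

\begin{thm}[{\cite[Theorem 1.2]{HMX18}}]\label{thm:HMX}
Let $(\Cw,\Cb)$ be a klt pair with rational coefficients that is projective and log smooth over a smooth variety $T$. If one closed fiber has a good minimal model, then $(\Cw,\Cb)$ has a good minimal model over $T$.
\end{thm}

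\section{Boundedness of fibers and bases}

This section records the two results of Birkar that we need.

\begin{thm}[{\cite[Corollary 1.4 and Theorem 1.7]{Bir23}}]\label{thm:fiber}
Fix a positive integer $e$, a DCC set $\Ci\subset[0,1]\cap\Q$, and $w>0$. There are a positive integer $a=a(e,\Ci)$ and a number $\tau=\tau(e,\Ci,w)>0$ with the following property. Let $(F,B)$ be a projective klt pair of dimension at most $e$, with coefficients in $\Ci$ and $K_F+B\sim_\Q0$, and let $D$ be an ample divisor on $F$. Then
\begin{enumerate}
\item $|aD|$ defines a birational map, and
\item if $D\ge0$ and $\vol(D)\le w$, then $(F,B+\tau D)$ is lc.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Lemma 7.4 and Theorem 1.4]{Bir21}}]\label{thm:base}
There is a positive integer $l=l(d,\Ci,v,u)$ with the following property. Let $(X,\Delta)$, $f$ and $A$ be as in Definition \ref{def:G}, with $A$ effective and $f$-ample over a dense open subset of $Z$. Then $l(K_X+\Delta)\sim f^*P$ for a very ample divisor $P$ on $Z$.
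\end{thm}

The two cited statements combine as follows; compare \cite[Theorem 3.4]{Jiang23}. By \cite[Lemma 7.4]{Bir21} there are integers $p,q$ depending only on $d,\Ci,u$ and a canonical bundle formula
$$q(K_X+\Delta)\sim qf^*(K_Z+B_Z+M_Z)$$
in which $p$ times the moduli part is nef and Cartier on a high resolution of $Z$. The coefficients of $B_Z$ lie in a fixed DCC set of rational numbers, by the ACC for log canonical thresholds \cite[Theorem 1.1]{HMX14}. The generalized pair $(Z,B_Z+M_Z)$ is generalized klt, and $K_Z+B_Z+M_Z$ is ample of volume $v$. By \cite[Theorem 1.4 and the sentence following it]{Bir21}, a fixed multiple of this divisor is very ample.

\section{Generic generation}

\begin{thm}[{\cite[Theorem 1.7]{PS14}}]\label{thm:PS}
Let $(Y,B)$ be a projective lc pair, $h\colon Y\to Z$ a morphism onto a projective variety of dimension $n$, and $P$ a very ample divisor on $Z$. If $R$ is a Cartier divisor with
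$$R\sim_\Q m\bigl(K_Y+B+(n+1)h^*P\bigr)$$
for a positive integer $m$, then $h_*\Co_Y(R)$ is $0$-regular with respect to $P$, and hence globally generated.
\end{thm}

We need a version that assumes log canonicity only over the generic point of $Z$. Worse singularities elsewhere then force the generating sections to vanish. For related statements on generic generation, see \cite{DM19}.

\begin{lem}\label{lem:gen}
Let $Z$ be a normal projective variety of dimension $n\ge1$, $P$ a very ample divisor on $Z$, and $g\colon V\to U$ a fibration onto an open subset of $Z$. Suppose that
\begin{itemize}
\item $\Theta\ge0$ is a $\Q$-divisor on $V$, and $(V,\Theta)$ is an lc pair over a dense open subset of $U$,
\item $R\sim_\Q m(K_V+\Theta+(n+1)g^*P)$ is a divisor, where $m$ is a positive integer, and
\item $S\subset V$ is a subvariety of codimension $n$ that meets the smooth locus.
\end{itemize}
Then $g_*\Co_V(R)$ is generically generated by global sections that vanish along $S$ to order at least $m(\mult_S\Theta-n)$.
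\end{lem}

\begin{proof}
Write $R=m(K_V+\Theta+(n+1)g^*P)+\frac1j\ddiv(\varphi)$ for a rational function $\varphi$ and a positive integer $j$. Compactifying and resolving gives a smooth projective variety $Y$, a morphism $h\colon Y\to Z$, and a birational morphism $p\colon h^{-1}(U)\to V$ over $U$. Let $\Theta_Y$ be the strict transform of $\Theta$, with every coefficient above $1$ lowered to $1$, plus the sum of the prime divisors on $Y$ that are not divisors on $V$. We choose $Y$ so that $\Theta_Y$ has simple normal crossing support and the valuation $\mult_S$ is given by a prime divisor $E\subset Y$. With compatible canonical divisors, put
$$R_Y=\Bigl\lfloor m\bigl(K_Y+\Theta_Y+(n+1)h^*P\bigr)+\tfrac1j\ddiv_Y(\varphi)\Bigr\rfloor .$$
At a prime divisor where $\Theta_Y$ has coefficient less than $1$, the expression being rounded has the same coefficient as $R$, which is an integer. So rounding affects only components of $\lfloor\Theta_Y\rfloor$, and
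$$R_Y\sim_\Q m\bigl(K_Y+B+(n+1)h^*P\bigr)\quad\text{with}\quad 0\le B\le\Theta_Y.$$
By Theorem \ref{thm:PS}, $h_*\Co_Y(R_Y)$ is globally generated.

Since $p_*R_Y\le R$, we have $h_*\Co_Y(R_Y)|_U\subset g_*\Co_V(R)$. Over the open set where $(V,\Theta)$ is lc, we have $K_Y+\Theta_Y\ge p^*(K_V+\Theta)$. There $R_Y\ge\lfloor p^*R\rfloor$, so the inclusion is an equality. Thus the sections of $R_Y$ generically generate $g_*\Co_V(R)$.

At the generic point of $E$ we have $p^*(K_V+\Theta)=K_Y+(\mult_S\Theta-n+1)E$, whereas $E$ has coefficient at most $1$ in $\Theta_Y$. Hence $E$ has coefficient at least $m(\mult_S\Theta-n)$ in $p^*R-R_Y$. Every section of $R_Y$, viewed as a section of $R$, vanishes at least to this order along $S$.
\end{proof}

\section{Birational boundedness of total spaces}

Here we bound the total space, assuming that the base and the index are already controlled.

\begin{defn}\label{def:P}
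Fix positive integers $d,l,w$. A projective klt pair $(X,\Delta)$ of dimension $d$ belongs to $\Cp(d,l,w)$ if there are a fibration $f\colon X\to Z$, divisors $P,J$ on $Z$, and a divisor $L$ on $X$ such that
\begin{itemize}
\item $P$ is very ample and $\vol(P)\le w$,
\item $l(K_X+\Delta)\sim f^*J$, where $J$ is nef and Cartier and $J\preceq P$,
\item $L$ is $f$-ample over a dense open subset of $Z$, and
\item on a general fiber $F$, the system $|L_F|$ defines a birational map and $\vol(L_F)\le w$.
\end{itemize}
\end{defn}

Note that $l\Delta$ is integral. Theorem \ref{thm:main} needs only the case $J=P$. The case $J=0$ covers Calabi--Yau pairs of fixed index fibered over a bounded base.

\begin{thm}\label{thm:birational}
There are finitely many projective log smooth families of sub-pairs $(\Cw,\Cd)\to T$, with all coefficients of $\Cd$ less than $1$, such that every member of $\Cp(d,l,w)$ is crepant birationally equivalent to a closed fiber of one of them.
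\end{thm}

The main work is to find one good linear system on $X$.

\begin{thm}\label{thm:key}
For each $k\ge1$ there is a number $c_k$, depending only on $d,l,w,k$, with the following property. In the situation of Definition \ref{def:P}, there is a divisor $M$ on $X$ such that the map defined by $|M|$ is birational on a general fiber of $f$, and
$$h^0\bigl(X,k(M+f^*P)\bigr)\le c_k\quad\text{for all }k\ge1.$$
\end{thm}

\begin{proof}
Put $n=\dim Z$ and $r=d-n$. By \eqref{eq:h0},
\begin{equation}\label{eq:fiberh0}
h^0(F,kL_F)\le k^rw+r\quad\text{for all }k\ge1.
\end{equation}
In particular $N:=h^0(F,L_F)\le w+d$. If $n=0$ we can take $M=L$, so assume $n\ge1$.

\medskip
\emph{Step 1. We set up the fiber power.}

Choose a smooth big open subset $U\subset Z$ over which $f$ is flat and $\Cf:=f_*\Co_X(L)|_U$ is locally free. Its rank is $N$. Write $\det\Cf=\Co_U(\Lambda)$ and put
$$\Ce=\Cf^{\otimes N}(-\Lambda),\qquad Q=\tfrac Nl J-(N-1)K_Z+(n+1)P.$$
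The bundle $\Cf^{\otimes N}$ has rank $N^N$ and determinant $\Co_U(N^N\Lambda)$, so
\begin{equation}\label{eq:det}
\det\Ce\cong\Co_U.
\end{equation}
Adjunction on a general curve section of $Z$ gives $-K_Z\cdot P^{n-1}\le(n-1)w+2$. Hence $Q\cdot P^{n-1}$ is bounded above in terms of $d,l,w$.

Let $X^\circ$ be the smooth locus of $X_U=f^{-1}(U)$. Let $V^\circ\subset V'$ be the $N$-fold fiber products of $X^\circ$ and of $X_U$ over $U$, with projections $\pi_i$. The scheme $V'$ is flat over $U$ with normal integral generic fiber, so it is integral. Since the $\pi_i$ are flat, $V^\circ$ is big in $V'$. Let $\nu\colon V\to V'$ be the normalization, which is an isomorphism over a dense open subset of $U$, and let $g\colon V\to U$ be the induced fibration. We pull back a divisor from $X_U$ to $V$ by pulling it back over $V^\circ$ and taking the closure. Put
$$\Delta_V=\sum_{i=1}^N\pi_i^*\Delta,\qquad L_V=\sum_{i=1}^N\pi_i^*L-g^*\Lambda.$$

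A flat morphism of smooth varieties is Gorenstein. So $V^\circ$ is Gorenstein, with $\omega_{V^\circ/U}=\bigotimes_i\pi_i^*\omega_{X^\circ/U}$. Let $C\ge0$ be the conductor divisor on $V$, which is vertical over $U$. Over $V^\circ$, duality for $\nu$ gives $K_V+C\sim\nu^*K_{V^\circ}$ and $\nu_*\Co_V(-C)\subset\Co_{V^\circ}$. The first of these relations yields
\begin{equation}\label{eq:canonical}
K_V+\Delta_V+(n+1)g^*P\sim_\Q g^*Q-C.
\end{equation}
As $X$ is normal, the line bundle $\Co_{X^\circ}(L)$ has direct image $\Cf$ on $U$. By flat base change and the projection formula, neither of which needs properness, the line bundle $\bigotimes_i\pi_i^*\Co_{X^\circ}(L)$ on $V^\circ$ has direct image $\Cf^{\otimes N}$. So the second relation yields
\begin{equation}\label{eq:sandwich}
g_*\Co_V(L_V-C)\subset\Ce\subset g_*\Co_V(L_V),
\end{equation}
with equalities over a dense open subset of $U$.

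Let $z\in U$ be a general point. Then $V_z=(X_z)^N$, the morphism $g$ is smooth at the generic point of $V_z$, and a local basis $(e_i)$ of $\Ce$ at $z$ restricts to linearly independent sections on $V_z$. Taking initial forms shows that a local section $\sum a_ie_i$ vanishes along $V_z$ to order exactly $\min_i\operatorname{ord}_z(a_i)$. In other words, its order along $V_z$ equals its order at $z$.

\medskip
\emph{Step 2. We turn an effective divisor on $V$ into generating sections.}

\begin{claim}\label{claim}
For each $k\ge1$ there is a positive multiple $m_k$ of $l$, depending only on $d,l,w,k$, with the following property. If $D$ is a divisor on $U$ and $\Gamma\in|k(L_V+g^*D)|$, then $\Ce(D+m_kQ)$ is generically generated by global sections that vanish at $z$ to order at least $\frac1k\mult_{V_z}\Gamma-m_kn$.
\end{claim}

A general fiber of $(V,\Delta_V)$ is the product of $N$ copies of $(F,\Delta_F)$. This is a klt Calabi--Yau pair of bounded dimension $Nr$ with coefficients in $\frac1l\mathbb Z$. On it, $\Gamma$ cuts out an effective ample divisor of volume at most $\frac{(Nr)!}{(r!)^N}(k^rw)^N$. By Theorem \ref{thm:fiber}(2), there is a multiple $m=m_k$ of $l$, depending only on $d,l,w,k$, such that $V$ with the boundary
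$$\Theta=\Delta_V+\tfrac1{mk}\Gamma$$
has lc general fiber. So $(V,\Theta)$ is lc over a dense open subset of $U$, which need not contain $z$. By \eqref{eq:canonical},
$$R:=L_V-mC+g^*(D+mQ)\sim_\Q m\bigl(K_V+\Theta+(n+1)g^*P\bigr).$$
By \eqref{eq:sandwich}, $g_*\Co_V(R)$ is a subsheaf of full rank in $\Ce(D+mQ)$. The claim follows from Lemma \ref{lem:gen} with $S=V_z$.

\medskip
\emph{Step 3. We construct $M$.}

The antisymmetrization map $\det\Cf\to\Cf^{\otimes N}$ is a nonzero section of $\Ce$, so $|L_V|\ne\emptyset$ by \eqref{eq:sandwich}. By Claim \ref{claim} with $k=1$ and $D=0$, finitely many global sections generically generate $\Ce(m_1Q)$. Consider their images under the multiplication map
$$\Ce(m_1Q)\longrightarrow f_*\Co_{X_U}(M_U),\qquad M_U:=NL+f^*(m_1Q-\Lambda).$$
On a general fiber they span the image of $H^0(F,L_F)^{\otimes N}$ in $H^0(F,NL_F)$, so they define a birational map there. Extend $M_U$ to a divisor $M$ on $X$, giving the prime divisors in $X\setminus X_U$ coefficients so large that these sections extend. The size of those coefficients will play no role.

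\medskip
\emph{Step 4. We bound the number of sections.}

Fix $k$, and take $z$ general enough that $f_*\Co_X(k(M+f^*P))$ is locally free at $z$. Put $D=m_1Q+P$ and $m=m_{kN}$. Let $\Xi\in|k(M+f^*P)|$ have multiplicity $t$ along $X_z$. Over $U$ we have $\Xi\sim k(NL+f^*(D-\Lambda))$, so
$$\Gamma:=\sum_{i=1}^N\pi_i^*\Xi\in\bigl|kN(L_V+g^*D)\bigr|\quad\text{and}\quad\mult_{V_z}\Gamma\ge Nt.$$
By Claim \ref{claim}, the bundle $\Ce(D+mQ)$, of rank $\rho=N^N$, has $\rho$ generically independent sections vanishing at $z$ to order at least $t/k-mn$. By \eqref{eq:det}, their wedge product is a nonzero section of $\Co_U(\rho(D+mQ))$. Since $U$ is big, it defines a member of $|\rho(D+mQ)|$ on $Z$ with multiplicity at least $\rho(t/k-mn)$ at $z$. Multiplicity is at most degree, so
$$t\le k\bigl(mn+P^n+(m_1+m)\,Q\cdot P^{n-1}\bigr)\le t_k$$
for an integer $t_k$ depending only on $d,l,w,k$.

Consequently a global section of $f_*\Co_X(k(M+f^*P))$ is determined by its $t_k$-jet at $z$. This sheaf has rank $h^0(F,kNL_F)$, so \eqref{eq:fiberh0} gives
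\[
h^0\bigl(X,k(M+f^*P)\bigr)\le\binom{t_k+n}{n}\bigl((kN)^rw+r\bigr).\qedhere
\]
\end{proof}

We now convert this into a bound on degrees. Let $p\colon Y\to X$ be a log resolution of $(X,\Delta)$ on which the map given by $|M|$ becomes a morphism $Y\to\mathbb P^b$. Together with $f\circ p$, it defines a birational morphism
$$\psi\colon Y\to W_0\subset\mathbb P^b\times Z$$
onto its image. Let $G$ be the pullback of the very ample class $\Co(1)\boxtimes\Co_Z(P)$. Let $\Sigma=\sum\Sigma_i$ be the reduced divisor formed by the strict transform of $\Supp\Delta$ and the $p$-exceptional divisors.

\begin{lem}\label{lem:degree}
We have $G^d+\Sigma\cdot G^{d-1}\le2^dc_{l(d+1)+1}$.
\end{lem}

\begin{proof}
Put $j=d+1$. For a smooth closed subvariety $S\subset Y$ of dimension $e$,
\begin{equation}\label{eq:difference}
G^e\cdot S\le2^d\,h^0(S,K_S+jG|_S).
\end{equation}
This is clear if $G|_S$ is not big. If it is big, Kawamata--Viehweg vanishing shows that $h^0(S,K_S+iG|_S)$ is a polynomial in $i\ge1$ whose $e$-th difference is $G^e\cdot S$. Its values are nondecreasing because $G$ is base point free. Computing the difference from $i=1,\dots,e+1$ gives \eqref{eq:difference}.

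Put $M'=M+f^*P$, so that $p_*G\preceq M'$ and $l(K_X+\Delta)\preceq M'$. Taking $S=Y$ in \eqref{eq:difference} shows that $0\preceq K_Y+jG$, and hence $0\preceq K_X+jM'$. Since $p_*\Sigma\le l\Delta$,
$$p_*(K_Y+\Sigma+jG)\preceq K_X+l\Delta+jM'\preceq l(K_X+\Delta+jM')\preceq(lj+1)M'.$$
Thus $h^0(Y,K_Y+\Sigma+jG)\le c_{lj+1}$.

As $H^1(Y,K_Y+jG)=0$, each section of $K_{\Sigma_i}+jG|_{\Sigma_i}$ is the residue of a section of $K_Y+\Sigma_i+jG$, which has no pole along the other components of $\Sigma$. Therefore
$$h^0(Y,K_Y+jG)+\sum_ih^0(\Sigma_i,K_{\Sigma_i}+jG|_{\Sigma_i})\le h^0(Y,K_Y+\Sigma+jG).$$
Now apply \eqref{eq:difference} to $Y$ and to each $\Sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Let $S_0\subset W_0$ be the union of those $\psi(\Sigma_i)$ that have dimension $d-1$. By Lemma \ref{lem:degree}, $W_0$ and $S_0$ have bounded degree, so they are parametrized by finitely many Chow varieties. Resolve the corresponding families and refine them. We obtain finitely many projective log smooth families $(\Cw,\Cs)\to T$, in which $\Cs$ is reduced and each of its components has irreducible fibers. For each $(X,\Delta)$, some fiber $(W,S)$ has a birational morphism to $W_0$ that identifies $W\setminus S$ with an open subset of $W_0\setminus S_0$. Let $h\colon W\to Z$ be the induced morphism.

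Write $l(K_X+\Delta)=f^*J+\ddiv_X(\varphi)$. With compatible canonical divisors, define $\Delta_W$ by
$$l(K_W+\Delta_W)=h^*J+\ddiv_W(\varphi).$$
Then $(W,\Delta_W)$ is crepant birationally equivalent to $(X,\Delta)$. Its coefficients lie in $\frac1l\mathbb Z$ and are less than $1$. A prime divisor of $W$ not contained in $S$ is a divisor of $Y$ not contained in $\Sigma$, hence a divisor of $X$ not contained in $\Supp\Delta$. So $\Supp\Delta_W\subset S$.

Fix a relatively ample Cartier divisor $\mathcal H$ on $\Cw$. Since $K_W+\Delta_W$ is nef,
$$\Delta_W^-\cdot\mathcal H^{d-1}\le(K_W+\Delta_W^+)\cdot\mathcal H^{d-1}\le(K_W+S)\cdot\mathcal H^{d-1},$$
and the last number is constant in the family. So the coefficients of $\Delta_W$ lie in a fixed finite set. We let $\Cd$ run through the finitely many ways of assigning such coefficients to the components of $\Cs$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

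\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(X,\Delta)$, $f\colon X\to Z$, $H$ and $A$ be as in Definition \ref{def:G}, and put $n=\dim Z$.

\medskip
\emph{Step 1. We show that $(X,\Delta)\in\Cp(d,l,w)$ for fixed $l$ and $w$.}

First, $A$ is $\Q$-Cartier over a dense open subset of $Z$. Indeed, by \cite{BCHM10} there is a small projective modification of $X$ on which the transform of $A$ is ample over $X$. On a general fiber this transform is the pullback of $A_F$, so no curve in a general fiber is contracted. As ampleness is an open condition, $A$ is $f$-ample over a dense open subset of $Z$.

By Theorem \ref{thm:fiber}(1), $|aA_F|$ defines a birational map for some $a=a(d,\Ci)$. In particular $f_*\Co_X(aA)\neq0$, so there is an effective divisor $L$ on $X$ with $L\sim aA$ over a dense open subset of $Z$. The number $\vol(L_F)=a^{d-n}u$ takes at most $d$ values. Applying Theorem \ref{thm:base} with $L$ in place of $A$, we get $l(K_X+\Delta)\sim f^*P$, where $P$ is very ample and $l$ depends only on $d,\Ci,v,u$. Since $P\sim_\Q lH$, we have $\vol(P)=l^nv$. So Definition \ref{def:P} holds with $J=P$ and any integer $w\ge\max\{l^dv,a^du\}$.

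Theorem \ref{thm:birational} now gives the first assertion, with families of sub-pairs $(\Cw,\Cd)\to T$.

\medskip
\emph{Step 2. We replace these by families of klt pairs.}

By \cite[Proposition 2.36]{KM98}, after passing to crepant log resolutions and refining, we may assume that the components of $\Cd^+$ are disjoint. Let $(W,\Delta_W)$ be a fiber that is crepant birationally equivalent to $(X,\Delta)$. By \cite[Corollary 2.31]{KM98}, every divisor exceptional over $W$ has positive discrepancy for $(W,\Delta_W)$, and therefore for $(X,\Delta)$.

Let $(X',\Delta')\to(X,\Delta)$ be a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM10}. The prime divisors on $X'$ are exactly the divisors $E$ over $X$ with $a(E,X,\Delta)\le0$, and we have just seen that these all lie on $W$. So $W\dashrightarrow X'$ extracts no divisor, contracts exactly the components of $\Delta_W^-$, and sends $\Delta_W^+$ to $\Delta'$. A contracted divisor $E$ satisfies
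$$a(E,W,\Delta_W^+)=0<a(E,X',\Delta'),$$
and $K_{X'}+\Delta'$ is semiample. Hence $(X',\Delta')$ is a good minimal model of $(W,\Delta_W^+)$.

Discard any family with no fiber arising in this way. For each remaining family, Theorem \ref{thm:HMX} provides a good minimal model $(\Cx,\Cb)$ of $(\Cw,\Cd^+)$ over $T$. For $t$ in a dense open subset of $T$, the fiber $(\Cx_t,\Cb_t)$ is a semiample model of $(\Cw_t,\Cd_t^+)$, and in particular a klt pair. If such a point $t$ corresponds to $(X,\Delta)$, then $(\Cx_t,\Cb_t)$ and $(X',\Delta')$ are semiample models of the same pair. So $(\Cx_t,\Cb_t)$ is crepant birationally equivalent to $(X,\Delta)$. Refine the family over the complement of this open subset and repeat the paragraph. By Noetherian induction, finitely many families suffice.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb05]{Amb05} F. Ambro, \textit{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

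\bibitem[Bir21]{Bir21} C. Birkar, \textit{Boundedness and volume of generalised pairs}, arXiv:2103.14935.

\bibitem[Bir23]{Bir23} C. Birkar, \textit{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), 47--105.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[DM19]{DM19} Y. Dutta and T. Murayama, \textit{Effective generation and twisted weak positivity of direct images}, Algebra Number Theory \textbf{13} (2019), 425--454.

\bibitem[EV90]{EV90} H. Esnault and E. Viehweg, \textit{Effective bounds for semipositive sheaves and for the height of points on curves over complex function fields}, Compositio Math. \textbf{76} (1990), 69--85.

\bibitem[Fil24]{Fil24} S. Filipazzi, \textit{On the boundedness of $n$-folds with $\kappa(X)=n-1$}, Algebr. Geom. \textbf{11} (2024), 318--345.

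\bibitem[HMX13]{HMX13} C. D. Hacon, J. M\textsuperscript{c}Kernan, and C. Xu, \textit{On the birational automorphisms of varieties of general type}, Ann. of Math. (2) \textbf{177} (2013), 1077--1111.

\bibitem[HMX14]{HMX14} C. D. Hacon, J. M\textsuperscript{c}Kernan, and C. Xu, \textit{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[HMX18]{HMX18} C. D. Hacon, J. M\textsuperscript{c}Kernan, and C. Xu, \textit{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem[HH25]{HH25} K. Hashizume and M. Hattori, \textit{On boundedness and moduli spaces of K-stable Calabi--Yau fibrations over curves}, Geom. Topol. \textbf{29} (2025).

\bibitem[Jiang23]{Jiang23} X. Jiang, \textit{Boundedness of klt good minimal models}, arXiv:2312.03313.

\bibitem[JJZ25]{JJZ25} X. Jiang, J. Jiao, and M. Zhu, \textit{Boundedness of polarized log Calabi--Yau fibrations with bounded bases}, arXiv:2504.05243.

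\bibitem[Jiao22]{Jiao22} J. Jiao, \textit{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2202.07238.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[KL10]{KL10} S. J. Kov\'acs and M. Lieblich, \textit{Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math. (2) \textbf{172} (2010), 1719--1748.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \textit{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[Vie83]{Vie83} E. Viehweg, \textit{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.

\bibitem[Vie95]{Vie95} E. Viehweg, \textit{Quasi-projective moduli for polarized manifolds}, Ergeb. Math. Grenzgeb. (3) \textbf{30}, Springer, 1995.

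\bibitem[Zhu26]{Zhu26} H. Zhu, \textit{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2610.13178.

\end{thebibliography}

\end{document}
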